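\documentclass{amsart}
\usepackage{amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\wt}{\widetilde}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}

\title[Locally minimal bridge positions of all bridge numbers]{A knot with locally minimal bridge positions of all possible bridge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m\geq 3$ we construct infinitely many hyperbolic $m$-bridge knots, each of which has an unstabilized $n$-bridge position for every $n\geq m$.
This is impossible for $m\leq 2$, and the case $m=3$ solves a problem of Jang, Kobayashi, Ozawa and Takao.
The double branched covers are hyperbolic $3$-manifolds of Heegaard genus $m-1$ with strongly irreducible Heegaard splittings of every genus at least $m-1$.
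\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A tangle in a $3$-ball is {\em trivial} if its strings cobound pairwise disjoint disks with arcs in the boundary sphere.
These disks are {\em bridge disks}, and these arcs are {\em shadows} of the strings.
An {\em $n$-bridge sphere} of a knot $K\subset S^3$ is a sphere which cuts $(S^3,K)$ into two trivial $n$-string tangles.
An isotopy of $S^3$ makes such a sphere a level of the standard height function, so that the critical points of $K$ are $n$ maxima above it and $n$ minima below it.
The result is an {\em $n$-bridge position} of $K$.
If $m$ is the least value of $n$ that occurs, then $m$ is the {\em bridge number} of $K$, and $K$ is an {\em $m$-bridge knot}.

When an upper and a lower bridge disk meet in just one point of $K$, they can be used to cancel a maximum against a minimum.
This is a {\em Type I move}, and its inverse is a {\em stabilization}.
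These two moves and isotopy connect any two bridge positions of a knot (\cite{B}).
Following \cite{OT}, we call a bridge position {\em locally minimal} if no Type I move applies to it, and {\em globally minimal} if it attains the bridge number of the knot.
Every bridge position is an iterated stabilization of a locally minimal one, so it is natural to ask which bridge numbers the locally minimal positions of a knot can have.
For the simplest knots there is only one.

\begin{theorem}[\cite{O1}, \cite{O2}, \cite{ST}]\label{Otal}
If a knot has bridge number at most $2$, then all of its locally minimal bridge positions are globally minimal.
\end{theorem}

The same holds for torus knots (\cite{Oz}).
Ozawa and Takao found the first knot for which it fails.

\begin{theorem}[\cite{OT}]\label{OzawaTakao}
Some $3$-bridge knot has a locally minimal $4$-bridge position.
\end{theorem}

Jang, Kobayashi, Ozawa and Takao extended this in two directions.

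\begin{theorem}[\cite{JKOT}]\label{JKOT}
\begin{enumerate}
\item There are infinitely many knots, each of which has a locally minimal $(2k+5)$-bridge position for every $k\geq 0$.
\item For each $n\geq 4$, some $3$-bridge knot has a locally minimal $n$-bridge position.
\end{enumerate}
\end{theorem}

Later, Lee \cite{Lee} found nonminimal, locally minimal bridge positions which are weakly reducible.
Pongtanapaisan and Rodman \cite{PR} constructed, for each pair $3<m<n$, links with a globally minimal $m$-bridge position and a locally minimal $n$-bridge position.
In their result and in Theorem \ref{JKOT}(2), the link depends on $n$.
In Theorem \ref{JKOT}(1) the knot is fixed, but the bridge numbers obtained are odd and start at $5$.
The following was left open.

\begin{problem}[\cite{JKOT}]\label{question}
Can a knot with a $3$-bridge or $4$-bridge sphere have locally minimal bridge positions of arbitrarily high bridge number?
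\end{problem}

We show that it can, and that a single knot can realize every bridge number which is not excluded by definition.

\begin{theorem}\label{main}
For every integer $m\geq 3$ there are infinitely many hyperbolic $m$-bridge knots $K$ such that $K$ has a locally minimal $n$-bridge position for every integer $n\geq m$.
\end{theorem}

The range of $n$ cannot be enlarged, and by Theorem \ref{Otal} neither can the range of $m$.
Our proof takes place in the double branched cover, and it also gives the following.

\begin{theorem}\label{Heegaard}
For every integer $g\geq 2$ there are infinitely many closed orientable hyperbolic $3$-manifolds of Heegaard genus $g$, each of which has a strongly irreducible Heegaard splitting of every genus at least $g$.
\end{theorem}

This range is also optimal, since a manifold of Heegaard genus at most $1$ has no unstabilized splitting of nonminimal genus (\cite{Wa}, \cite{BO}).

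To prove these theorems, we spin an $m$-bridge sphere around a torus which meets the knot in only two points.
Each half turn adds one bridge.
We then show that every essential disk, on either side of any of the resulting spheres, is constrained inside one fixed annulus which meets the knot twice.
A single choice of gluing along this annulus therefore makes all the spheres strongly irreducible at once.

Several ingredients come from earlier work.
Casson and Gordon (see \cite{MoS}) gave the first manifolds with strongly irreducible splittings of unbounded genus, by twisting along a disk-busting curve.
Further examples are due to Kobayashi \cite{Ko}, Lustig--Moriah \cite{LM} and Moriah--Schleimer--Sedgwick \cite{MSS}.
The last of these papers exhibits all of them as Haken sums of a Heegaard surface with many copies of a fixed surface, and our spinning is a Haken sum of this kind.
The passage from Heegaard surfaces to bridge spheres is the one used for Theorem \ref{JKOT}(1), whose knots are quotients of the Casson--Gordon manifolds.
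Our distance estimates follow the method of subsurface projections of disk sets (\cite{MS}, \cite{Li}, \cite{IJK}).

\section{Proof of the main theorem}

We write $\wt X$ for the preimage of a set $X$ in the double branched cover under consideration.
Curves are simple and closed, and arcs are embedded.
Both theorems will follow from the next statement.

\begin{proposition}\label{key}
Let $m\geq 3$ be an integer and $p$ an odd prime.
There is a knot $K$, with double branched cover $M$, and there are spheres $S_0,S_1,S_2,\ldots$ such that:
\begin{enumerate}
\item $H_1(M;\Fp)$ has dimension $m-1$;
\item $S_k$ is an $(m+k)$-bridge sphere of $K$ for every $k\geq 0$;
\item the Heegaard surface $\wt S_k$ of $M$ has Hempel distance at least $2$ for $k\geq 1$, and at least $3$ for $k=0$.
\end{enumerate}
\end{proposition}

We first recall the Hempel distance and deduce the theorems.
After some lemmas on handlebodies, we prove (1), (2) and (3) in Subsections \ref{knot}, \ref{spheres} and \ref{disks}, respectively.

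\subsection{Hempel distance}

A properly embedded disk in a handlebody is {\em essential} if its boundary does not bound a disk in the boundary surface.
The {\em Hempel distance} of a Heegaard surface of genus at least $2$ is the least $d$ for which there are essential curves $\zeta_0,\ldots,\zeta_d$ on the surface such that consecutive curves are disjoint, $\zeta_0$ bounds an essential disk on one side, and $\zeta_d$ bounds one on the other side.
The surface is {\em strongly irreducible} if its distance is at least $2$.

The Hempel distance of an $n$-bridge sphere $S$ of $K$, where $n\geq 3$, is defined in the same way.
Here the disks must miss $K$, and the curves must lie in $S\setminus K$ and have at least two points of $K\cap S$ on each side.
The preimage $\wt S$ is a Heegaard surface of genus $n-1$.
Such curves and disks lift to essential curves and disks, and disjoint curves have disjoint lifts.
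Hence the distance of $S$ is at least that of $\wt S$.

\begin{theorem}\label{known}
\begin{enumerate}
\item {\rm (\cite[Lemma 2.1]{OT})} For $n\geq 3$, an $n$-bridge position whose bridge sphere has Hempel distance at least $2$ is locally minimal.
\item {\rm (\cite{BS})} A knot with a bridge sphere of Hempel distance at least $3$ is hyperbolic.
\item {\rm (\cite{He}, with geometrization \cite{MT})} A closed orientable $3$-manifold with a Heegaard surface of Hempel distance at least $3$ is hyperbolic.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{Heegaard}, assuming Proposition \ref{key}]
By (1), the Heegaard genus of $M$ is at least $m-1$, so the bridge number of $K$ is at least $m$.
The sphere $S_0$ shows that both bounds are attained.
By (2) and (3), $\wt S_k$ is a strongly irreducible Heegaard surface of genus $m-1+k$.
Theorem \ref{known} shows that $S_k$ gives a locally minimal $(m+k)$-bridge position, and that $K$ and $M$ are hyperbolic.
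The double branched cover of a knot has finite first homology, so it satisfies (1) for only finitely many primes.
Varying $p$ therefore produces infinitely many manifolds and infinitely many knots.
\end{proof}

\subsection{Disk-busting curves}

A curve on the boundary of a handlebody $H$ is {\em disk-busting} if it intersects every essential disk of $H$.

\begin{lemma}\label{words}
A curve on $\partial H$ is disk-busting if, in some free basis of $\pi_1(H)$, it represents one of the following words:
\begin{enumerate}
\item $z_1z_2\cdots z_r\,z_r\cdots z_2z_1$, where the basis is $z_1,\ldots,z_r$ and $r\geq 1$;
\item $aba^{-1}b^{-1}y^p$, where the basis is $a,b,y$ and $p\geq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A curve which misses an essential disk is conjugate into a proper free factor.
This settles the case $r=1$.
In higher rank, Whitehead's lemma (\cite{Wh}, \cite{St}) says that a cyclically reduced word conjugate into a proper free factor has a Whitehead graph which is disconnected or has a cut vertex.
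The vertices of this graph are the generators and their inverses, and an edge joins $u$ to $v^{-1}$ for each cyclic subword $uv$.

In (1), the edges form the two paths $z_1,z_2^{-1},z_3,\ldots$ and $z_1^{-1},z_2,z_3^{-1},\ldots$, joined at both ends.
In (2), the graph contains the cycle $a,b^{-1},y^{-1},y,a^{-1},b,a$.
In both cases a cycle passes through all the vertices, so the graph is connected and has no cut vertex.
\end{proof}

By an {\em essential subsurface} of a closed surface we mean a compact connected subsurface $F$ with $\chi(F)<0$ whose boundary curves are essential.
The {\em arc and curve graph} of $F$ has a vertex for each isotopy class of essential arcs or of essential nonperipheral curves in $F$.
Two vertices are adjacent if they have disjoint representatives.
We write $d_F$ for distance in this graph, and the distance between two sets always means the minimum.

Given an essential curve $\zeta$ in the closed surface, isotope it to form no bigon with $\partial F$, and let $\pi_F(\zeta)$ be the set of vertices represented by components of $\zeta\cap F$.
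This set is empty exactly when $\zeta$ can be isotoped off $F$.
Bigons can be removed from two disjoint curves while keeping them disjoint, so
\begin{equation}\label{disjoint}
\zeta\cap\zeta'=\emptyset\quad\Longrightarrow\quad d_F(v,v')\leq 1\ \text{ for all }v\in\pi_F(\zeta),\ v'\in\pi_F(\zeta').
\end{equation}
If the closed surface bounds a handlebody $H$, let $\DD_F(H)$ be the union of the sets $\pi_F(\partial E)$ over all essential disks $E$ of $H$.

\begin{lemma}\label{twist}
Let $H$ be a handlebody of genus at least $2$, and $F\subset\partial H$ an essential subsurface.
Let $\zeta$ and $w$ be essential nonperipheral curves in $F$ such that $w$ is disk-busting and $d_F(\zeta,w)\geq 5$.
If $\tau_w$ is the Dehn twist about $w$, then $d_F(\tau_w^N(\zeta),\DD_F(H))\geq 4$ for all sufficiently large $N$.
\end{lemma}

\begin{proof}
Let $Z$ be the annular cover of $\partial H$ corresponding to $w$, compactified to a closed annulus.
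Consider the graph of arcs joining the two circles of $\partial Z$, up to isotopy fixing the endpoints.
The distance $d_w$ between two distinct vertices is one more than their intersection number.
The lifts of a curve which intersects $w$ essentially give a set of diameter at most $1$ in this graph, and $d_w(\zeta,\tau_w^N(\zeta))\to\infty$; see \cite[Section 2.4]{MM2}.
Masur and Schleimer \cite[Theorems 1.1 and 10.1]{MS} proved that, when $w$ is disk-busting, the boundaries of all essential disks of $H$ together give a set of finite diameter.
It is therefore enough to show that $d_w(\tau_w^N(\zeta),\partial E)\leq 9$ whenever $E$ is an essential disk with $d_F(\tau_w^N(\zeta),\pi_F(\partial E))\leq 3$.

Take vertices $v_0=\tau_w^N(\zeta),v_1,v_2$ and $v_3\in\pi_F(\partial E)$, with consecutive ones equal or adjacent.
Since $\tau_w$ fixes $w$, we have $d_F(v_i,w)\geq 2$, so each $v_i$ intersects $w$ essentially.
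Let $F_w$ be the component of the preimage of $F$ which contains the core of $Z$.
Its complementary regions are half-planes.
For each $i$, choose an arc joining the two circles of $\partial Z$ which meets $F_w$ in a single lift of $v_i$.
For $i=0$ and $i=3$, use lifts of $v_0$ and of $\partial E$.
Two consecutive arcs can be isotoped, fixing their endpoints, to be disjoint in $F_w$ and to cross at most once in each of the at most two half-planes that both enter.
So their distance is at most $3$, and the claim follows.
\end{proof}

The next lemma locates part of an essential disk in one piece of a decomposed handlebody.
Let $H$ be cut into {\em pieces} by a union $\Omega$ of disjoint properly embedded annuli.
The cores of the annuli lying in the boundary of a piece are its {\em seams}.

\begin{lemma}\label{outermost}
Assume that no seam is null-homotopic in its piece.
Let $E$ be an essential disk of $H$ whose boundary forms no bigon with $\partial\Omega$.
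Then there are a piece $Q$, an essential disk $E'$ of $Q$, and a component $e$ of $\partial E\cap Q$ with the following properties.
\begin{enumerate}
\item The curve $\partial E'$ is either $e$ or the union of $e$ and an arc in $\Omega$.
In particular, after an isotopy it meets the union of the seams in at most one point.
\item Let $F\subset\partial Q\cap\partial H$ be an essential subsurface of $\partial Q$, each of whose boundary curves lies in $\partial\Omega$ or misses it.
If $\partial E$ forms no bigon with $\partial F$ and $\pi_F(\partial E')\neq\emptyset$, then some component of $e\cap F$ represents a vertex within distance $1$ of $\pi_F(\partial E')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Keeping $\partial E$ fixed, choose $E$ to minimize the number of components of $E\cap\Omega$.
By the assumption on the seams, the usual innermost disk argument shows that none of them is a circle.
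Let $E'$ be an outermost subdisk of $E$, or $E$ itself if $E\cap\Omega=\emptyset$.
This determines $Q$ and $e$, and (1) holds.

If $\partial E'$ crosses a seam once, then $E'$ is essential in $Q$.
Otherwise $\partial E'$ can be pushed off $\Omega$.
A disk in $\partial Q$ contains no seam, so if $\partial E'$ bounded one, then $\partial E$ would be inessential or would form a bigon with $\partial\Omega$.
Thus $E'$ is essential in all cases.

For (2), suppose first that $\partial E'=e$, or that the arc in $\Omega$ is a spanning arc.
A bigon between $\partial E'$ and $\partial F$ cannot meet a seam, so it would be a bigon between $\partial E$ and $\partial F$.
Hence there is none, and $\pi_F(\partial E')$ is represented by $e\cap F$.

In the remaining case both ends of $e$ lie on one component $\omega$ of $\partial\Omega$.
Then $\partial E'$ is isotopic to a boundary curve $\zeta$ of a regular neighborhood of $e\cup\omega$ in $\partial Q\cap\partial H$, with $\zeta\cap e=\emptyset$.
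If $e$ missed $F$, then so would $\zeta$; hence $e\cap F\neq\emptyset$.
Since $e$ forms no bigon with $\partial F$, it does not enter any bigon between $\zeta$ and $\partial F$.
We can therefore remove those bigons while keeping $\zeta$ disjoint from $e$, and (2) follows.
\end{proof}

\subsection{The knot}\label{knot}

Fix $m$ and $p$.
Let $K_0$ be the plat closure of the $2m$-braid
$$\sigma_2^p\,\sigma_4^p\cdots\sigma_{2m-2}^p,$$
which is a connected sum of $m-1$ torus knots of type $(2,p)$.
We obtain $K$ by regluing $K_0$ along a bridge sphere.

Let $S$ be a level sphere below the crossings and above the cups, and let $B_+$ and $B_-$ be the balls above and below it.
Denote the {\em marked points} $S\cap K_0$ by $x_1,\ldots,x_{2m}$, from left to right.
Let $D\subset S$ be a round disk containing exactly $x_3,\ldots,x_{2m}$.
A disk $G_\pm\subset B_\pm$ with boundary $\partial D$ cuts $B_\pm$ into a ball $V'_\pm$ with $V'_\pm\cap S=D$ and a second ball $W'_\pm$.
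We choose these disks as follows.
\begin{itemize}
\item The disk $G_-$ misses $K_0$.
The ball $W'_-$ contains the first cup, and $V'_-$ contains the other $m-1$ cups.
\item The disk $G_+$ meets $K_0$ twice, on the third and fourth strands between $\sigma_2^p$ and $\sigma_4^p$.
The ball $W'_+$ contains the first two caps and the crossings $\sigma_2^p$.
The ball $V'_+$ contains all the other caps and crossings.
\end{itemize}
All four tangles are trivial.
Let $s\subset S\setminus D$ be the shadow of the first cup.
The tangle in $V'_-$ has all its shadows in $D$.
Up to a braid in $D$, the tangle in $V'_+$ consists of $m-2$ caps and two vertical arcs from $D$ to $G_+$.
So it has $m-2$ shadows in $D$ and two shadows which cross $\partial D$ once each.

The fundamental group of the double branched cover of a tangle is a subgroup of index two in the {\em orbifold group}, the quotient of the group of the tangle complement by the squares of the meridians.
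If an arc $u$ in the boundary joins two marked points, then $\wt u$ is a curve, and it is isotopic to each lift of the boundary of a regular neighborhood of $u$.

\begin{lemma}\label{arcV}
For each sign, $D$ contains an arc joining two marked points whose preimage is disk-busting in $\wt V'_\pm$.
\end{lemma}

\begin{proof}
Let $s_1,\ldots,s_j$ be the shadows just described, with $s_j\subset D$; note that $j\geq 2$.
There is a curve $\ell\subset D$ crossing each shadow exactly once.
Twisting $s_j$ once about $\ell$ gives an arc $u\subset D$ with the same endpoints as $s_j$, whose interior misses $s_j$ and crosses each other shadow once.
Number the shadows so that $u$ crosses $s_1,\ldots,s_{j-1}$ in this order.

The orbifold group is the free product of $j$ groups of order two, with generators $r_i$ recording the crossings of a loop with $s_i$.
The boundary of a neighborhood of $u$ represents
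$$r_1\cdots r_{j-1}\,r_j\,r_{j-1}\cdots r_1\,r_j .$$
The subgroup of index two has the free basis $z_1,\ldots,z_{j-1}$, where $z_i=r_ir_j$ for odd $i$ and $z_i=r_jr_i$ for even $i$.
The word above equals $z_1\cdots z_{j-1}z_{j-1}\cdots z_1$, so Lemma \ref{words} applies.
\end{proof}

Let $F\subset S$ be either $D$ or an annulus containing exactly two marked points.
We call a homeomorphism $f$ of $S$ {\em admissible in $F$} if it is supported in $F$, fixes every marked point, and has a lift $\wt f$ which is supported in $\wt F$ and acts trivially on $H_1(\wt S;\Fp)$.
Any homeomorphism supported in $F$ and preserving the set of marked points has an admissible power.

\begin{lemma}\label{gluing}
Suppose that $\wt F$ is an essential subsurface of the boundary of a handlebody $H$, and that some arc $u\subset F$ joining two marked points has disk-busting preimage in $H$.
Then for every essential nonperipheral curve $\zeta\subset\wt F$ there is a homeomorphism $f$, admissible in $F$, such that $d_{\wt F}(\wt f(\zeta),\DD_{\wt F}(H))\geq 4$.
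\end{lemma}

\begin{proof}
The curve $w=\wt u$ is nonperipheral in $\wt F$, because the boundary of a neighborhood of $u$ is nonperipheral in the punctured surface $F\setminus K_0$.
This punctured surface is a sphere with at least four holes, so it has a pseudo-Anosov homeomorphism $g$.
After taking a power, $g$ is admissible.
Its lift is pseudo-Anosov on $\wt F$, and so has unbounded orbits in the arc and curve graph (\cite[Proposition 4.6]{MM1}, \cite[Section 4]{MS}).
Choose $j$ with $d_{\wt F}(\wt g^{\,j}(\zeta),w)\geq 5$.
The half twist $h$ about $u$ lifts to $\tau_w$, so $h^{2p}$ is admissible.
By Lemma \ref{twist}, $f=h^{2pN}g^j$ works for large $N$.
\end{proof}

We now make three choices.

\medskip\noindent{\bf First choice.}
Let $D_1^0\subset\operatorname{int}D$ be a regular neighborhood of the arc given by Lemma \ref{arcV} for $V'_-$.
Let $D_2^0\subset\operatorname{int}D$ be a disjoint disk containing the other $2m-4$ marked points of $D$.
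Each boundary curve $\partial D_i^0$ lifts to two curves, and the two lifts of $\partial D_1^0$ are parallel and disk-busting in $\wt V'_-$.
The closure $P^0$ of $D\setminus(D_1^0\cup D_2^0)$ is a pair of pants without marked points, and $\wt P^0$ consists of two copies of it.

\medskip\noindent{\bf Second choice.}
Apply Lemma \ref{gluing} with $F=D$, with $H=\wt V'_+$, and with $\zeta$ a lift of $\partial D_1^0$.
Call the resulting homeomorphism $\psi$, and put
$$D_i=\psi(D_i^0),\qquad c_i=\partial D_i,\qquad P=\psi(P^0),\qquad A=\overline{S\setminus(D_1\cup D_2)}.$$
The annulus $A$ contains the marked points $x_1$ and $x_2$, and $\wt A$ is a sphere with four holes.
Every curve in $\wt D_1\cup\wt D_2$ which is essential in $\wt S$ is nonperipheral in $\wt D$, and lies within distance $1$ of the lifts of $c_1$.
Therefore
\begin{equation}\label{farD}
d_{\wt D}\bigl(\zeta,\DD_{\wt D}(\wt V'_+)\bigr)\geq 3\quad\text{for every such curve }\zeta .
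\end{equation}

Take a thin collar $P\times I$ of $P$ in $V'_+$, disjoint from $K_0$ and meeting $G_+$ in $\partial D\times I$.
Let $W_+=W'_+\cup(P\times I)$, and let $V_+$ be the closure of the rest of $V'_+$.
Then $W_+$ is a solid torus with $W_+\cap S=A$.
If $\alpha\subset P$ is an arc from $c_1$ to $c_2$, then $\Delta_+=\alpha\times I$ is a meridian disk of $W_+$.
Cutting $W_+$ along $\Delta_+$ gives back the tangle in $W'_+$.

\begin{lemma}\label{arcW}
The cover $\wt W_+$ is a handlebody of genus $3$, and $A$ contains an arc joining $x_1$ to $x_2$ whose preimage is disk-busting in $\wt W_+$.
\end{lemma}

\begin{proof}
Cutting $\wt W_+$ along the two lifts of $\Delta_+$ leaves a copy of the solid torus $\wt W'_+$.
This proves the first assertion.

The orbifold group of $W'_+$ is the infinite dihedral group generated by the meridians $r_1,r_2$ of the two caps, and $y=r_1r_2$ generates $\pi_1(\wt W'_+)$.
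By the Wirtinger relations at the $p$ crossings, the meridians at $x_1$ and $x_2$ are $r_1$ and $r_1y^{\pm p}$.
So $\partial D$ represents $y^{\pm p}$.

Take a base point on $\partial D$ and standard generators $a,\mu,\nu$ of $\pi_1(A\setminus K_0)$.
Here $a$ encircles $c_1$ within $P$, the loops $\mu$ and $\nu$ encircle the two marked points outside $D$, the product $\mu\nu$ is $\partial D$, and $a\mu$ is represented by a simple closed curve.
After inverting $y$ if necessary, $\mu\nu=y^p$ in the orbifold group of $W_+$.
This group is the free product of $\langle a\rangle$ and the dihedral group.
Since $c_1$ lifts to closed curves, $\pi_1(\wt W_+)$ has the free basis $a$, $b=\mu a\mu$, $y$.

The Dehn twist about $a\mu$, in one of its two directions, conjugates $a$ and $\mu$ by $a\mu$ and fixes $\nu$.
Let $u$ be the image of $s$ under the square of this twist.
Using $\mu^2=1$, we find that the boundary of a neighborhood of $u$ represents
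$$(a\mu)^2\mu(a\mu)^{-2}\nu=a\,(\mu a\mu)\,a^{-1}(\mu a^{-1}\mu)\,\mu\nu=aba^{-1}b^{-1}y^p .$$
By Lemma \ref{words}, $\wt u$ is disk-busting.
\end{proof}

\noindent{\bf Third choice.}
Apply Lemma \ref{gluing} with $F=A$, with $H=\wt W_+$, and with $\zeta=\wt s$.
Call the resulting homeomorphism $\varphi$, and let $\gamma\subset\wt A$ be the preimage of the arc $\varphi(s)$.
Then
\begin{equation}\label{farA}
d_{\wt A}\bigl(\gamma,\DD_{\wt A}(\wt W_+)\bigr)\geq 4 .
\end{equation}

Extend $\varphi\psi$ to a homeomorphism $\Phi$ of $B_-$, and define
$$K=(K_0\cap B_+)\cup\Phi(K_0\cap B_-).$$
Since $\varphi\psi$ fixes every marked point, $K$ is a knot, and $S$ is an $m$-bridge sphere of it.

\begin{proof}[Proof of Proposition \ref{key}(1)]
The group $H_1(M;\Fp)$ is the quotient of $H_1(\wt S;\Fp)$ by the kernels of the maps induced by inclusion into $\wt B_+$ and $\wt B_-$.
These kernels are the same for $K$ as for $K_0$, because $\varphi$ and $\psi$ are admissible.
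The double branched cover of $K_0$ is a connected sum of $m-1$ lens spaces, each with fundamental group of order $p$.
\end{proof}

We decompose $B_-$ as we did $B_+$.
Transfer a thin collar of $P^0$ from $V'_-$ to $W'_-$, and let $V_-$ and $W_-$ be the images under $\Phi$ of the two resulting regions.
The following properties hold for both signs.
\begin{enumerate}
\item[(a)] $V_\pm$ is a ball with $V_\pm\cap S=D_1\cup D_2$, and $K\cap V_\pm$ is a trivial tangle.
\item[(b)] $W_\pm$ is a solid torus with $W_\pm\cap S=A$, and $T_\pm=V_\pm\cap W_\pm$ is an annulus bounded by $c_1\cup c_2$.
The knot $K$ meets $T_+$ twice and misses $T_-$.
\item[(c)] $W_\pm$ has a meridian disk $\Delta_\pm$ which misses $K$ and meets each of $A$ and $T_\pm$ in one spanning arc.
Cutting along $\Delta_\pm$ gives a trivial tangle.
The single string in $W_-$ has a bridge disk with shadow $\varphi(s)$.
\item[(d)] Every lift of $c_1$ or $c_2$ is disk-busting in $\wt V_\pm$.
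\end{enumerate}
Only (d) needs comment.
For $V_-$ it follows from the first choice, since $c_1$ and $c_2$ are parallel across $T_-$.
The tangle in $V_+$ is homeomorphic to that in $V'_+$ by a map fixing $D_1\cup D_2$.
Every essential disk of $\wt V'_+$ has nonempty projection to $\wt D$ by Lemma \ref{arcV}, so (d) follows from \eqref{disjoint} and \eqref{farD}.

\subsection{The bridge spheres}\label{spheres}

Identify the torus $T=T_+\cup T_-$ with $(\mathbb{R}/2\mathbb{Z})\times S^1$ so that
$$T_+=[0,1]\times S^1,\qquad T_-=[1,2]\times S^1 .$$
Thicken $T$ to a product $T\times[0,1]$ in which $K$ and $S$ are vertical, with $T\times\{0\}$ facing $V_\pm$ and $T\times\{1\}$ facing $W_\pm$.
We keep the names $V_\pm$, $W_\pm$, $D_i$ and $A$ for the parts outside this product.
We use coordinates $\theta\in\mathbb{R}/2\mathbb{Z}$ and $t\in[0,1]$ on it, and suppress the factor $S^1$.

For $k\geq 0$, define
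$$S_k=D_1\cup D_2\cup A\cup\{\theta=kt\}\cup\{\theta=kt+1\}.$$
The last two sets are disjoint annuli.
They join $\partial D_1$ and $\partial D_2$ to the two components of $\partial A$, so $S_k$ is a sphere, and $S_0=S$.
Together the two annuli cover $T_+$ exactly $k$ times under projection to $T$.
Hence $S_k$ meets $K$ in $2m+2k$ points.

Let $k\geq 1$, and let $\varepsilon$ be the sign of $(-1)^k$.
The two sides of $S_k$ are
$$V_+\cup\{kt\leq\theta\leq kt+1\}\cup W_\varepsilon\qquad\text{and}\qquad V_-\cup\{kt+1\leq\theta\leq kt+2\}\cup W_{-\varepsilon}.$$
Lifting $\theta$ to $\mathbb{R}$, we view each middle region as the product of a parallelogram with $S^1$; see Figure \ref{spin}.
Cut the first along the annuli $\theta=1$ and $\theta=k$, and the second along $\theta=2$ and $\theta=k+1$.
When $k=1$ the two annuli coincide, and we use two parallel copies instead.

\begin{figure}[ht]
\begin{tikzpicture}[x=2cm,y=2cm]
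\fill[gray!15] (0,0)--(1,0)--(4,1)--(3,1)--cycle;
\draw (0,0)--(1,0)--(4,1)--(3,1)--cycle;
\draw[dashed] (1,0)--(1,0.3333);
\draw[dashed] (3,0.6667)--(3,1);
\draw[very thick] (0.45,0)--(0.45,0.15);
\draw[very thick] (0.75,0)--(0.75,0.25);
\draw[very thick] (2.45,0.4833)--(2.45,0.8167);
\draw[very thick] (2.75,0.5833)--(2.75,0.9167);
\node[below] at (0.5,0) {$V_+$};
\node[above] at (3.5,1) {$W_-$};
\node at (1.8,0.43) {$R\times I$};
\node[above left] at (1.5,0.5) {$S_3$};
\node[below right] at (2.5,0.5) {$S_3$};
\end{tikzpicture}
\caption{One side of $S_3$ in the $(\theta,t)$-plane. The thick segments belong to $K$, and the dashed segments are the cutting annuli.}
\label{spin}
\end{figure}

The triangles at the two ends of a parallelogram merely thicken $V_\pm$ and $W_\pm$ along $T_\pm$.
So each side of $S_k$ has the form
\begin{equation}\label{side}
V\cup(R\times I)\cup W ,
\end{equation}
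where:
\begin{itemize}
\item $V$ is a copy of $V_+$ or $V_-$, and $W$ is a copy of $W_+$ or $W_-$, under homeomorphisms which respect $K$ and fix $D_1\cup D_2$ and $A$, respectively;
\item $R$ is an annulus, and $K$ meets $R\times I$ in vertical arcs;
\item one annulus of $\partial R\times I$ is glued to $V$ and the other to $W$, in each case along a collar in $T_\pm$ of $c_1$ or $c_2$ which misses $K$.
\end{itemize}
One side of $S_k$ contains $W_+$, and the other contains $W_-$.

\begin{proof}[Proof of Proposition \ref{key}(2)]
It remains to show that the tangle \eqref{side} is trivial.
Put $Y=(R\times I)\cup W$, and let $\Delta\subset W$ be the meridian disk given by (c).
It crosses the gluing annulus in one spanning arc.
So there is a spanning arc $\rho\subset R$ such that $\Delta\cup(\rho\times I)$ is a disk missing $K$.
This disk meets the annulus $V\cap Y$ in one spanning arc.

Let $U$ be a regular neighborhood in $Y$ of the union of this disk and $V\cap Y$.
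Then $U$ is a solid torus missing $K$, on which $V\cap Y$ is longitudinal.
Hence the tangle in $V\cup U$ is homeomorphic to the trivial tangle in $V$.

The closure of $Y\setminus U$ is the union of two balls, namely $W$ cut along $\Delta$ and $R\times I$ cut along $\rho\times I$.
Both carry trivial tangles, and they meet in a disk missing $K$.
Their union meets $V\cup U$ in one more disk missing $K$.
Thus \eqref{side} is a boundary connected sum of three trivial tangles, and is trivial.
\end{proof}

\subsection{Essential disks}\label{disks}

Fix $k\geq 0$.
Let $H_+$ and $H_-$ be the handlebodies bounded by $\wt S_k$, named so that $H_\pm$ contains $\wt W_\pm$.
The surface $\wt A$ is an essential subsurface of $\wt S_k$, and we abbreviate $\pi_{\wt A}$ and $d_{\wt A}$ to $\pi$ and $d$.
The following lemma is uniform in $k$.

\begin{lemma}\label{control}
Let $E$ be an essential disk of $H_+$ or $H_-$.
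Then $\pi(\partial E)\neq\emptyset$, and:
\begin{enumerate}
\item if $E\subset H_-$, then $d(\pi(\partial E),\gamma)\leq 1$;
\item if $E\subset H_+$ and $k\geq 1$, then $d(\pi(\partial E),\DD_{\wt A}(\wt W_+))\leq 1$;
\item if $E\subset H_+$ and $k=0$, then $\pi(\partial E)$ contains a vertex of $\DD_{\wt A}(\wt W_+)$, and $\partial E$ cannot be isotoped off any essential curve of $\wt S$ lying in $\wt D_1\cup\wt D_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat (1) and (2) together at first.
If $k\geq 1$, let $\Omega$ be the preimage of the annuli $\partial R\times I$ in \eqref{side}.
If $k=0$, so that $E\subset\wt B_-$, let $\Omega=\wt T_-$, $V=V_-$ and $W=W_-$.
The seams are not null-homotopic in $\wt R\times I$.
They are not null-homotopic in $\wt V$ by (d), nor in $\wt W$, where each of them crosses a lift of $\Delta_\pm$ once.
Isotope $\partial E$ to form no bigon with $\partial\Omega\cup\partial\wt A$, and let $Q$, $E'$ and $e$ be given by Lemma \ref{outermost}.

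The two seams of $\wt V$ together separate $\partial\wt V$, since they are the lifts of a separating curve.
The seams of a component of $\wt R\times I$ also separate its boundary.
If $Q$ were one of these pieces, then $\partial E'$ would meet the seams an even number of times, and so would miss them.
In $\wt V$ this contradicts (d).
In $\wt R\times I$ it contradicts the incompressibility of $\wt R\times\partial I$.
Therefore $Q=\wt W$.

If $W$ is the copy of $W_+$, then $\pi(\partial E')\neq\emptyset$ by Lemma \ref{arcW}.
Lemma \ref{outermost}(2) with $F=\wt A$ now gives (2).

Suppose that $W$ is the copy of $W_-$.
The preimage of the bridge disk in (c) is a disk $E_0$ bounded by $\gamma$.
It cuts $\wt W$ into two solid tori, on which the lifts of $c_1$ and $c_2$ are longitudes.
Since $T_-$ misses $K$, the surface $\Sigma=\partial\wt W\cap\partial H_-$ is $\wt A$, possibly with collars added to two boundary curves.
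The curve $\gamma$ cuts $\Sigma$ into two pairs of pants.

Isotope $e$ in $\Sigma$ to meet $\gamma$ minimally, carrying $E'$ along, and remove the circles of $E'\cap E_0$.
If arcs of intersection remain, then they cut off at least two outermost subdisks of $E'$, and one of these misses $\Omega$.
That subdisk meets $\Sigma$ in an essential arc of one of the pairs of pants, with both ends on $\gamma$.
Its boundary is then a longitude of one of the solid tori, which is impossible.
So $e$ is disjoint from $\gamma$.
Now $e$ is either an essential arc of $\Sigma$ or a closed curve, and in the latter case it is nonperipheral because it bounds a disk.
In both cases it gives a vertex of $\pi(\partial E)$ within distance $1$ of $\gamma$.
This proves (1).

For (3), let $\Omega$ be the annulus $\wt G_+$, which cuts $H_+$ into $\wt V'_+$ and the solid torus $\wt W'_+$.
In $\wt V'_+$, the seam crosses the preimage of a bridge disk once.
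In $\wt W'_+$ it represents $y^{\pm p}$, as we saw in Lemma \ref{arcW}, and so meets every essential disk at least $p$ times.
Isotope $\partial E$ to form no bigon with $\partial\wt D\cup\partial\wt A$, and apply Lemma \ref{outermost}.
Since $p>1$, the piece $Q$ is $\wt V'_+$.
By Lemma \ref{arcV} and Lemma \ref{outermost}(2), $e$ is a vertex of $\pi_{\wt D}(\partial E)$ within distance $1$ of $\DD_{\wt D}(\wt V'_+)$.

By \eqref{farD}, $e$ has distance at least $2$ from every essential curve of $\wt S$ lying in $\wt D_1\cup\wt D_2$.
With \eqref{disjoint}, this proves the second assertion of (3).
It also shows that $e$ meets both $\wt D_1$ and $\wt D_2$.
Hence $e$ contains an arc in $\wt P$ which joins a lift of $c_1$ to a lift of $c_2$.
In a pair of pants such an arc is unique up to isotopy, so this one is isotopic to a lift of $\alpha=\Delta_+\cap A$.
It therefore represents a vertex of both $\pi(\partial E)$ and $\DD_{\wt A}(\wt W_+)$.
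\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(3)]
Let $k\geq 1$, and suppose that $E_\pm\subset H_\pm$ are essential disks with disjoint boundaries.
By Lemma \ref{control}, some vertex of $\pi(\partial E_-)$ lies within distance $1$ of $\gamma$, and some vertex of $\pi(\partial E_+)$ lies within distance $1$ of $\DD_{\wt A}(\wt W_+)$.
By \eqref{disjoint}, these two vertices are equal or adjacent.
So $d(\gamma,\DD_{\wt A}(\wt W_+))\leq 3$, contrary to \eqref{farA}.

Let $k=0$, and suppose that the distance of $\wt S$ is at most $2$.
Then there are essential disks $E_\pm\subset H_\pm$ and an essential curve $\zeta\subset\wt S$ disjoint from both.
By Lemma \ref{control}(3), $\zeta$ cannot be isotoped into $\wt D_1\cup\wt D_2$, so $\pi(\zeta)$ contains a vertex $v$.
By \eqref{disjoint} and Lemma \ref{control}, we have $d(\gamma,v)\leq 2$ and $d(v,\DD_{\wt A}(\wt W_+))\leq 1$.
This again contradicts \eqref{farA}.
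\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{Heegaard}.

\section{Related results and further directions}

\subsection{The knots of our examples}

Each $K$ is a $2m$-plat, obtained from $K_0$ by inserting the pure braids corresponding to $\psi$ and $\varphi$.
We have not estimated the exponents in Lemma \ref{gluing}, so we do not exhibit a particular diagram.
The Hempel distances, however, are known exactly.

\begin{proposition}
The bridge sphere $S_0$ has Hempel distance $3$, and $S_k$ has Hempel distance $2$ for every $k\geq 1$.
\end{proposition}

\begin{proof}
The lower bounds follow from Proposition \ref{key}.
Let $\zeta\subset\operatorname{int}A$ be the boundary of a neighborhood of $\varphi(s)$.
For every $k$, it bounds an essential disk on the side of $S_k$ containing $W_-$.

For $k=0$, let $\zeta'\subset\operatorname{int}D$ encircle one of the shadows of $V'_+$ lying in $D$.
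It bounds an essential disk in $B_+$, and $\zeta',\partial D,c_1,\zeta$ is a path of length $3$.

For $k\geq 1$, property (c) gives a bridge disk for a string of $W_+$ which misses the gluing annulus in \eqref{side}.
The frontier of its neighborhood is an essential disk.
This disk and $\zeta$ both miss the component of $\partial A$ which lies on the gluing annulus.
\end{proof}

For a knot $K$, let $L(K)$ be the set of bridge numbers of its locally minimal bridge positions.
Theorem \ref{main} shows that $L(K)$ can be any interval $\{m,m+1,\ldots\}$ with $m\geq 3$.
Our method produces elements of $L(K)$, but it gives no way to exclude any.

\begin{problem}
Which sets of integers occur as $L(K)$?
In particular, does every nonempty finite set of integers greater than $2$ occur?
\end{problem}

\subsection{Essential surfaces}

The spheres $S_k$ are Haken sums of $S_0$ with $k$ copies of the torus $T$.
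For Heegaard surfaces, Moriah, Schleimer and Sedgwick \cite{MSS} showed that if such sums are strongly irreducible and pairwise nonisotopic for arbitrarily large $k$, then the repeated surface is incompressible.
For bridge spheres, the repeated surface must have Euler characteristic zero in $S^3$.
This suggests the following.

\begin{problem}
If $L(K)$ is infinite, must the exterior of $K$ contain an essential surface of genus one with nonempty meridional boundary?
\end{problem}

\subsection{Distance between bridge positions}

The {\em Birman distance} between two bridge positions of a knot is the least number of Type I moves and stabilizations needed to connect them up to isotopy.
Ozawa and Takao \cite{OT} asked whether, among the locally minimal positions of knots with a given bridge number, this distance is bounded.
Theorem \ref{JKOT}(2) shows that it is not bounded for $3$-bridge knots, using a sequence of different knots.
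Our examples give the same answer for every bridge number $m\geq 3$, using a single hyperbolic knot.

Indeed, let $k>k'\geq 0$.
A sequence of moves from the position given by $S_k$ to the one given by $S_{k'}$ must begin with a stabilization, and must then contain at least $k-k'+1$ Type I moves.
So the Birman distance is at least $k-k'+2$.

\begin{problem}
Is the Birman distance between the positions given by $S_k$ and $S_{k'}$ equal to $k-k'+2$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BS} D. Bachman and S. Schleimer, {\em Distance and bridge position}, Pacific J. Math. {\bf 219} (2005), 221--235.

\bibitem{B} J. S. Birman, {\em On the stable equivalence of plat representations of knots and links}, Canad. J. Math. {\bf 28} (1976), 264--290.

\bibitem{BO} F. Bonahon and J.-P. Otal, {\em Scindements de Heegaard des espaces lenticulaires}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 16} (1983), 451--466.

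\bibitem{He} J. Hempel, {\em $3$-manifolds as viewed from the curve complex}, Topology {\bf 40} (2001), 631--657.

\bibitem{IJK} A. Ido, Y. Jang and T. Kobayashi, {\em Heegaard splittings of distance exactly $n$}, Algebr. Geom. Topol. {\bf 14} (2014), 1395--1411.

\bibitem{JKOT} Y. Jang, T. Kobayashi, M. Ozawa and K. Takao, {\em A knot with destabilized bridge spheres of arbitrarily high bridge number}, J. London Math. Soc. (2) {\bf 93} (2016), 379--396; arXiv:1501.06263.

\bibitem{Ko} T. Kobayashi, {\em A construction of $3$-manifolds whose homeomorphism classes of Heegaard splittings have polynomial growth}, Osaka J. Math. {\bf 29} (1992), 653--674.

\bibitem{Lee} J. H. Lee, {\em Unperturbed weakly reducible non-minimal bridge positions}, arXiv:2201.10153.

\bibitem{Li} T. Li, {\em Images of the disk complex}, Geom. Dedicata {\bf 158} (2012), 121--136.

\bibitem{LM} M. Lustig and Y. Moriah, {\em $3$-manifolds with irreducible Heegaard splittings of high genus}, Topology {\bf 39} (2000), 589--618.

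\bibitem{MM1} H. Masur and Y. Minsky, {\em Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. {\bf 138} (1999), 103--149.

\bibitem{MM2} H. Masur and Y. Minsky, {\em Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. {\bf 10} (2000), 902--974.

\bibitem{MS} H. Masur and S. Schleimer, {\em The geometry of the disk complex}, J. Amer. Math. Soc. {\bf 26} (2013), 1--62.

\bibitem{MT} J. Morgan and G. Tian, {\em The geometrization conjecture}, Clay Math. Monogr. {\bf 5}, Amer. Math. Soc., 2014.

\bibitem{MSS} Y. Moriah, S. Schleimer and E. Sedgwick, {\em Heegaard splittings of the form $H+nK$}, Comm. Anal. Geom. {\bf 14} (2006), 215--247.

\bibitem{MoS} Y. Moriah and J. Schultens, {\em Irreducible Heegaard splittings of Seifert fibered spaces are either vertical or horizontal}, Topology {\bf 37} (1998), 1089--1112.

\bibitem{O1} J.-P. Otal, {\em Pr\'esentations en ponts du n\oe ud trivial}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 294} (1982), 553--556.

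\bibitem{O2} J.-P. Otal, {\em Pr\'esentations en ponts des n\oe uds rationnels}, in: Low-dimensional topology, London Math. Soc. Lecture Note Ser. {\bf 95}, Cambridge Univ. Press, 1985, 143--160.

\bibitem{Oz} M. Ozawa, {\em Nonminimal bridge positions of torus knots are stabilized}, Math. Proc. Cambridge Philos. Soc. {\bf 151} (2011), 307--317.

\bibitem{OT} M. Ozawa and K. Takao, {\em A locally minimal, but not globally minimal bridge position of a knot}, arXiv:1203.1119.

\bibitem{PR} P. Pongtanapaisan and D. Rodman, {\em Bridge positions of links that cannot be monotonically simplified}, arXiv:2412.04621.

\bibitem{ST} M. Scharlemann and M. Tomova, {\em Uniqueness of bridge surfaces for $2$-bridge knots}, Math. Proc. Cambridge Philos. Soc. {\bf 144} (2008), 639--650.

\bibitem{St} J. R. Stallings, {\em Whitehead graphs on handlebodies}, in: Geometric group theory down under, de Gruyter, 1999, 317--330.

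\bibitem{Wa} F. Waldhausen, {\em Heegaard-Zerlegungen der $3$-Sph\"are}, Topology {\bf 7} (1968), 195--203.

\bibitem{Wh} J. H. C. Whitehead, {\em On certain sets of elements in a free group}, Proc. London Math. Soc. (2) {\bf 41} (1936), 48--56.

\end{thebibliography}

\end{document}
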